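\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemma}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{\sc Remark}
\numberwithin{equation}{section}

\title[Hitting Times and the Shrinking Target Properties]{On Hitting Times and the Monotone Shrinking Target Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37A05, 37A15; Secondary: 11J20, 11K60, 37B20}
\keywords{Shrinking targets, hitting times, toral translations, polynomial growth}

\begin{document}

\begin{abstract}
Tseng determined which circle rotations have the $s$-exponent monotone shrinking target property ($s$MSTP). We determine which measure preserving systems have it. An ergodic system has $s$MSTP if and only if, for each center, the balls $B$ with that center are hit within time $\mu(B)^{-s}$ with probability bounded away from zero. The same criterion holds for any gauge in place of $\mu(B)^s$. In that generality, it is valid for all actions of a finitely generated group if and only if the group has polynomial growth.

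As applications, we characterize the translations of $\TT^d$ that have $s$MSTP, which answers a question of Tseng, and we show that a nondegenerate limit law for return times always implies a dynamical Borel-Cantelli lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space $(M,\mu)$, and let $A_1\supset A_2\supset\cdots$ be measurable sets, which we call targets. We study the set
$$W:=\{x\in M\mid T^nx\in A_n\textrm{ for infinitely many }n\}.$$

\begin{defn}
The sequence $\{A_n\}$ is \textbf{Borel-Cantelli (BC)} for $T$ if $\mu(W)=1$.
\end{defn}

A BC sequence satisfies $\sum\mu(A_n)=\infty$. Converse statements are usually proved either from a rate of mixing or, for toral translations, from the geometry of numbers. Both methods describe how targets of \emph{different} sizes interact. We show that no such information is needed to decide whether a system has a monotone shrinking target property. It is enough to examine one target at a time.

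\subsection{Definitions and Examples}

A \textbf{chain} is a collection $\C$ of measurable sets that is totally ordered by inclusion. A \textbf{gauge} on $\C$ is a function $\phi:\C\to[0,1]$ such that $\phi(A)\le\phi(A')$ whenever $A\subset A'$.

\begin{defn}[$\phi$MSTP]
The system has \textbf{$\phi$MSTP} on $\C$ if every weakly decreasing sequence $\{A_n\}\subset\C$ with $\sum\phi(A_n)=\infty$ is BC.
\end{defn}

Suppose that $M$ is a metric space and that $s\ge1$. The balls with a given center form a chain, and $\phi(B)=\mu(B)^s$ is a gauge on it. The system has \textbf{$s$MSTP}, in the sense of J.~Tseng~\cite{Ts}, if it has $\phi$MSTP for this gauge at every center. The case $s=1$ is the monotone shrinking target property (MSTP). We use the following notation:\medskip

\noindent$\bullet$ $\tau_A(x):=\inf\{n\ge1\mid T^nx\in A\}$ is the hitting time of $A$.

\noindent$\bullet$ $\mu_A:=\mu(A\cap\,\cdot\,)/\mu(A)$ when $\mu(A)>0$.

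\noindent$\bullet$ For a vector $v$, $|v|$ is its supremum norm and $\|v\|$ is its distance, in that norm, to the integer lattice.

\noindent$\bullet$ $T_\alpha(x):=x+\alpha$ on $\TT^d=\RR^d/\ZZ^d$, with Haar measure and the metric $\|x-y\|$.\medskip

J.~Kurzweil~\cite{Ku} proved that $T_\alpha$ has MSTP exactly when $\alpha$ is badly approximable (see also B.~Fayad~\cite{Fa}). On the circle, Tseng extended this to all exponents:

\begin{theo}[Tseng~\cite{Ts}]\label{thmTseng}
For $s\ge1$, the rotation $T_\alpha$ of $\TT^1$ has $s$MSTP if and only if $\inf_{k\ge1}k^s\|k\alpha\|>0$.
\end{theo}

Much more is now known about translations. M.~Fuchs and D.~H.~Kim~\cite{FK} gave a series that decides whether a given decreasing sequence of balls is BC for a given circle rotation. T.~Kim and V.~Neckrasov~\cite{KN} found such a series for every action of $\ZZ^m$ by translations of $\TT^d$, for radii that decay by a fixed factor on each dyadic block; see also \cite{KN2,MN}.

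For general systems, the known links with hitting times are not equivalences. S.~Galatolo and D.~H.~Kim~\cite{GK} showed that MSTP implies a logarithm law for hitting times. They also showed that the converse fails, and that it is restored if the radii are required to decay more slowly than the critical rate by a power. D.~Bajovi\'c and B.~Petkovi\'c~\cite{BP} extended this comparison to the exponent $s$. N.~Haydn, M.~Nicol, T.~Persson and S.~Vaienti~\cite{HNPV} used limit laws for return times to show that nested balls of measure about $1/n$ are BC.

\subsection{The Main Result}

Our main result extends Theorem~\ref{thmTseng} to all systems, all chains and all gauges. We do not assume mixing, ergodicity, invertibility, or any regularity of the targets.

\begin{theo}\label{thmMain}
Let $T$ be a measure preserving transformation, $\C$ a chain and $\phi$ a gauge. Then $T$ has $\phi$MSTP on $\C$ if and only if
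$$\inf_{A\in\C,\ \phi(A)>0}\mu\big(E\cap\{\tau_A\le1/\phi(A)\}\big)>0$$
for every invariant set $E$ of positive measure. In particular, an ergodic system on a metric space has $s$MSTP if and only if, for every $y\in M$,
$$\inf_B\mu\big(\tau_B\le\mu(B)^{-s}\big)>0,$$
where $B$ runs over the balls of positive measure centered at $y$.
\end{theo}

\begin{proof}
This follows from Propositions~\ref{propNec} and~\ref{propSuff}.
\end{proof}

The statement makes sense for group actions, and we determine the groups for which it is true. Let $G$ be an infinite group with a finite symmetric generating set and word length $|g|$. Put
$$F_n:=\{g\in G\mid |g|\le n\},\qquad V(n):=\#F_n.$$
The group has \textbf{polynomial growth} if $V(n)$ is bounded by a polynomial in $n$.

Let $G$ act on $(M,\mu)$ preserving $\mu$. Now $W$ denotes the set of $x$ such that $gx\in A_{|g|}$ for infinitely many $g$. The action has $\phi$MSTP on $\C$ if $\mu(W)=1$ for every weakly decreasing $\{A_n\}\subset\C$ with
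\begin{equation}\label{div}
\sum_{|g|\ge1}\phi(A_{|g|})=\sum_{n\ge1}\big(V(n)-V(n-1)\big)\phi(A_n)=\infty.
\end{equation}
Define $H_n(A):=\{x\mid gx\in A\textrm{ for some }g\in F_n\}$. When $\phi(A)>0$, define also
$$\rho(A):=\max\{n\mid V(n)\le1/\phi(A)\},\qquad H(A):=H_{\rho(A)}(A).$$
The condition of Theorem~\ref{thmMain} becomes
\begin{equation}\tag{H}\label{H}
\inf_{A\in\C,\ \phi(A)>0}\mu\big(E\cap H(A)\big)>0\quad\textrm{for every invariant $E$ with }\mu(E)>0.
\end{equation}

\begin{theo}\label{thmGroup}
For an infinite finitely generated group $G$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has polynomial growth.
\item[(b)] For every measure preserving action of $G$, every chain and every gauge, $\phi$MSTP is equivalent to \eqref{H}.
\end{itemize}
\end{theo}

\begin{proof}
Propositions~\ref{propNec} and~\ref{propSuff} show that (a) implies (b). Proposition~\ref{propCounter} gives the converse.
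\end{proof}

One might hope that the hitting time distributions of the targets also decide whether an \emph{individual} sequence is BC, as they do in~\cite{KN}. We show in Section~\ref{secIndiv} that this is false, even for a rotation of a compact group.

\subsection{Applications}

Tseng asked in~\cite[Section~5]{Ts} which Diophantine condition is equivalent to $s$MSTP on $\TT^d$. The answer involves the linear form attached to $\alpha$ rather than simultaneous approximation. Below, $\ZZ^m$ is generated by $\{-1,0,1\}^m$, so that word length is the supremum norm.

\begin{coro}\label{corTorus}
Let $s\ge1$ and $\alpha\in\RR^d$. Then $T_\alpha$ has $s$MSTP if and only if
$$\inf_{k\in\ZZ^d\setminus\{0\}}|k|^{ds}\,\|k\cdot\alpha\|>0.$$
More generally, for a real $d\times m$ matrix $\alpha$, the action $x\mapsto x+\alpha q$ of $\ZZ^m$ on $\TT^d$ has $s$MSTP if and only if $\inf_{k\ne0}|k|^{ds/m}\|\alpha^tk\|>0$.
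\end{coro}

For $d=m=1$, this is Theorem~\ref{thmTseng}. The toral case could also be approached by ubiquity arguments in the torus; here it needs only a classical transference theorem. The next two corollaries apply where there is no geometry to use.

\begin{coro}\label{corReturn}
Let $T$ be ergodic and let $\phi=\mu$. Then $T$ fails to have $\phi$MSTP on $\C$ if and only if there are sets $B_k\in\C$ of positive measure such that the law of $\mu(B_k)\tau_{B_k}$ under $\mu_{B_k}$ tends to the point mass at $0$.

In particular, let $M$ be a metric space and let $y$ lie in the support of $\mu$. Suppose that the law of $\mu(B)\tau_B$ under $\mu_B$, for $B=B(y,r)$, has a weak limit as $r\to0$, other than the point mass at $0$. Then a decreasing sequence of balls $A_n$ centered at $y$ is BC if and only if $\sum\mu(A_n)=\infty$.
\end{coro}

Thus exponential return time statistics at a point always give MSTP at that point. This applies, for example, at almost every point for the multimodal interval maps of H.~Bruin and M.~Todd~\cite{BT}.

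\begin{coro}\label{corMedian}
Let $T$ be ergodic, let $0<c<1$, and let $A_1\supset A_2\supset\cdots$ have positive measure. Put $m_n:=\min\{N\mid\mu(\tau_{A_n}\le N)\ge c\}$. If $\sum1/m_n=\infty$, then $\{A_n\}$ is BC.
\end{coro}

\section{Systems That Do Not Have $\phi$MSTP}\label{secNec}

We treat transformations and group actions together. For a single transformation, put $F_n:=\{1,\dots,n\}\subset\ZZ$ and $V(n):=n$, and write $gx:=T^gx$ and $|g|:=g$. Then \eqref{div} reads $\sum\phi(A_n)=\infty$ and $H(A)=\{\tau_A\le1/\phi(A)\}$. So \eqref{H} is the condition of Theorem~\ref{thmMain}.

In both settings, $V(n+1)\le aV(n)$ for $n\ge1$, where $a:=\max(2,V(1))$. Also, for invariant $E$,
\begin{equation}\label{trivial}
\mu(E\cap A)\le\mu(E\cap H(A)),\qquad\mu(E\cap H_n(A))\le V(n)\,\mu(E\cap A).
\end{equation}

The next proof uses targets that are constant on long blocks, a device used for translations in \cite{Fa,Ts}.

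\begin{prop}\label{propNec}
For a transformation, or for an action of any infinite finitely generated group, $\phi$MSTP implies \eqref{H}.
\end{prop}

\begin{proof}
Suppose that \eqref{H} fails for $E$. Choose $C_k\in\C$ with $\phi(C_k)>0$ and $\mu(E\cap H(C_k))\le2^{-k}/V(k)$. We construct a sequence that satisfies \eqref{div} and has $\mu(E\cap W)=0$.\medskip

\noindent{\bf Case 1.} $\inf_k\phi(C_k)>0$.

Let $A_n$ be the smallest of $C_1,\dots,C_n$. Then \eqref{div} holds, and \eqref{trivial} gives $\mu(E\cap H_n(A_n))\le2^{-n}$. Since $W\subset\limsup H_n(A_n)$, the set $E\cap W$ is null.\medskip

\noindent{\bf Case 2.} $\inf_k\phi(C_k)=0$.

Put $\rho_k:=\rho(C_k)$. After passing to a subsequence, $\phi(C_k)$ is strictly decreasing, $\rho_1\ge1$, and $V(\rho_{k+1})\ge2V(\rho_k)$. The sets $C_k$ then decrease, because $\C$ is a chain and $\phi$ is monotone. Put $\rho_0:=0$, and let $A_n:=C_k$ for $\rho_{k-1}<n\le\rho_k$. For $k\ge2$, this block contributes to \eqref{div} at least
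$$\tfrac12V(\rho_k)\phi(C_k)\ge\tfrac1{2a}V(\rho_k+1)\phi(C_k)>\tfrac1{2a}.$$
Hence \eqref{div} holds. But $W\subset\limsup H(C_k)$ and $\sum\mu(E\cap H(C_k))<\infty$, so $E\cap W$ is null.
\end{proof}

\section{Systems That Have $\phi$MSTP}\label{secSuff}

The goal of this section is:

\begin{prop}\label{propSuff}
For a transformation, or for an action of an infinite group of polynomial growth, \eqref{H} implies $\phi$MSTP.
\end{prop}

The proof is a second moment argument in the spirit of ubiquitous systems~\cite{BDV} and of the work of M.~Boshernitzan and J.~Chaika~\cite{BC}. In those works, one spreads out the centers of the balls in the ambient space. We spread out the visits to each target along the orbit instead, and so the space $M$ plays no role.

\subsection{Growth and Weights}

\begin{lemma}\label{lemGrowth}
In the settings of Proposition~\ref{propSuff}, there is a constant $D$ such that, for all $n\ge1$,
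$$2V(n)\le V(4n)\le DV(n),\qquad\#(F_n^{-1}F_nF_n^{-1})\le DV(n).$$
\end{lemma}

\begin{proof}
For a transformation, take $D=4$. For a group of polynomial growth, the theorems of Gromov~\cite{Gr}, Bass~\cite{Ba} and Guivarc'h~\cite{Gu} say that $V(n)$ lies between two positive constant multiples of a fixed power of $n$. This gives $V(4n)\le DV(n)$. The last inequality follows because $F_n^{-1}F_nF_n^{-1}=F_{3n}$. Finally, if $|g|=2n+1$, then $F_n$ and $F_ng$ are disjoint subsets of $F_{4n}$.
\end{proof}

Visits to a target may come in large clusters. The next lemma assigns weights to the visits so that clustering disappears. In it, a single transformation is assumed to be invertible.

\begin{lemma}\label{lemWeight}
Let $A$ be measurable, and let $\rho$ be an integer with $V(\rho)\ge1$. There is a bounded measurable function $w\ge0$, vanishing off $A$, such that
\begin{equation}\label{mass}
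\int w\,d\mu=\frac{\mu(H_\rho(A))}{V(\rho)}
\end{equation}
and, for every finite set $K$ of group elements and every $x\in M$,
\begin{equation}\label{spread}
\sum_{h\in K}w(hx)\le\frac{\#(F_\rho^{-1}K)}{V(\rho)}.
\end{equation}
\end{lemma}

\begin{proof}
Order $F_\rho$. For $g\in F_\rho$, let $P_g$ be the set of $x$ for which $g$ is the first element of $F_\rho$ with $gx\in A$. The sets $P_g$ partition $H_\rho(A)$, and $gP_g\subset A$. Define
$$w(x):=\frac1{V(\rho)}\sum_{g\in F_\rho}1_{P_g}(g^{-1}x).$$
This function vanishes off $A$ and satisfies \eqref{mass}.

The left side of \eqref{spread}, multiplied by $V(\rho)$, counts the pairs $(g,h)\in F_\rho\times K$ with $g^{-1}hx\in P_g$. Such a pair is determined by $u=g^{-1}h\in F_\rho^{-1}K$. Indeed, $ux$ lies in only one of the sets $P_g$, which determines $g$, and then $h=gu$.
\end{proof}

\subsection{Proof of the Proposition}

The main step does not require the targets to be nested.

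\begin{lemma}\label{lemKey}
In the settings of Proposition~\ref{propSuff}, let $C_1,C_2,\dots$ be measurable sets, and let $\rho_j$ be integers with $\mu(H_{\rho_j}(C_j))\ge c>0$. Put $\eps_j:=V(4^j)/V(\rho_j)$. If $\sum\eps_j=\infty$, then
$$\mu\big(\limsup_jH_{4^j}(C_j)\big)\ge c^2/D.$$
\end{lemma}

\begin{proof}
For a single transformation, the statement concerns only the law of the stationary process $\big((1_{C_j}(T^nx))_{j\ge1}\big)_{n\ge0}$. By Kolmogorov's theorem, this process has a two-sided stationary extension. We may therefore assume that $T$ is invertible.

Write $n_j:=4^j$. Let $w_j$ be the function given by Lemma~\ref{lemWeight} for $C_j$ and $\rho_j$, and put
$$Z_j(x):=\sum_{h\in F_{n_j}}w_j(hx).$$
Then $Z_j$ vanishes off $H_{n_j}(C_j)$, and $\int Z_j\,d\mu\ge c\,\eps_j$ by \eqref{mass}.

Let $i\le j$. Substituting $y=hx$ in each term gives
$$\int Z_iZ_j\,d\mu=\sum_{g\in F_{n_i}}\int w_j(y)\sum_{h\in F_{n_j}}w_i(gh^{-1}y)\,d\mu(y).$$
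Apply \eqref{spread} to the inner sum with $K=gF_{n_j}^{-1}$. For $N=\max(\rho_i,n_j)$, we have $F_{\rho_i}^{-1}K\subset F_N^{-1}F_NF_N^{-1}$. By Lemma~\ref{lemGrowth}, the inner sum is therefore at most $D\big(V(\rho_i)+V(n_j)\big)/V(\rho_i)$. Since $\int w_j\,d\mu\le1/V(\rho_j)$, we obtain
$$\int Z_iZ_j\,d\mu\le\frac{D\,V(n_i)\big(V(\rho_i)+V(n_j)\big)}{V(\rho_i)V(\rho_j)}=D\,\frac{V(n_i)}{V(n_j)}\,\eps_j+D\eps_i\eps_j.$$
Moreover, $V(n_i)/V(n_j)\le2^{i-j}$ by Lemma~\ref{lemGrowth}.

Fix $J\le J'$, and let $Z:=\sum_{j=J}^{J'}Z_j$ and $\sigma:=\sum_{j=J}^{J'}\eps_j$. The estimates above give
$$\int Z\,d\mu\ge c\,\sigma,\qquad\int Z^2\,d\mu\le D\sigma^2+4D\sigma.$$
By the Cauchy-Schwarz inequality,
$$\mu\Big(\bigcup_{j=J}^{J'}H_{n_j}(C_j)\Big)\ge\mu(Z>0)\ge\frac{c^2\sigma}{D(\sigma+4)}.$$
Let $J'\to\infty$, so that $\sigma\to\infty$, and then let $J\to\infty$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{propSuff}}

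\begin{proof}
Let $\{A_n\}\subset\C$ be weakly decreasing and satisfy \eqref{div}. Then $\phi(A_n)>0$ for all $n$. Define
$$W^*:=\{x\mid\textrm{for every }l\ge1,\ gx\in A_{|g|+l}\textrm{ for infinitely many }g\}\subset W.$$
The set $W^*$ is invariant, because moving $x$ along its orbit changes the lengths $|g|$ by a bounded amount and the targets are nested. Let $E:=M\setminus W^*$, and suppose that $\mu(E)>0$.

Put $C_j:=E\cap A_{4^{j+1}}$ and $\rho_j:=\rho(A_{4^{j+1}})$. Since $E$ is invariant, \eqref{H} gives a constant $c>0$ with $\mu(H_{\rho_j}(C_j))\ge c$ for all $j$. The terms of \eqref{div} with $4^{j+1}<|g|\le4^{j+2}$ add up to at most
$$V(4^{j+2})\,\phi(A_{4^{j+1}})\le D^2\,V(4^j)/V(\rho_j).$$
Hence Lemma~\ref{lemKey} applies, and $P:=\limsup H_{4^j}(C_j)$ is a subset of $E$ of positive measure.

Let $x\in P$. For infinitely many $j$, there is $g_j\in F_{4^j}$ with $g_jx\in E\cap A_{4^{j+1}}$. For each $l$, we have $|g_j|+l\le4^{j+1}$ once $j$ is large. Since $x\notin W^*$, the $g_j$ can take only finitely many values. So one of them maps $x$ into $A_\infty:=E\cap\bigcap_nA_n$. It follows that $\mu(A_\infty)>0$.

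By Poincar\'e recurrence, almost every point of $A_\infty$ returns to $A_\infty$ under infinitely many $g$. (For a group, the set of points of $A_\infty$ that return under no $g\notin F_n$ has infinitely many disjoint translates, and so is null.) Such a point lies in both $W^*$ and $E$, a contradiction. Thus $\mu(W^*)=1$.
\end{proof}

\section{Groups That Do Not Have Polynomial Growth}\label{secCounter}

In this section, $G$ is a finitely generated group that does not have polynomial growth, and $a=V(1)$. We use that $V$ is strictly increasing, that $V(n+k)\le V(n)V(k)$, and that $H_k(H_n(A))=H_{n+k}(A)$.

\begin{prop}\label{propCounter}
For the Bernoulli shift of $G$ on $[0,1]^G$, there are a chain $\C=\{A_n\}$ and a gauge $\phi$ such that \eqref{H} and \eqref{div} hold, but $\mu(W)=0$.
\end{prop}

The hypothesis on $G$ enters only through the following lemma.

\begin{lemma}\label{lemFast}
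For all $\delta>0$ and $N\ge0$, there are integers $R>N$ and $k\ge1$ such that
$$V(R)\le\delta\,V(R+k),\qquad\sum_{n=N+1}^R\frac{V(n)-V(n-1)}{V(n+k)}\ge1.$$
\end{lemma}

\begin{proof}
Fix $\lambda\ge\max(2a,a/\delta)$ and an integer $J\ge2a\lambda^2$. For $i\ge1$, let $t_i$ be the least $n$ with $V(n)\ge\lambda^i$. Then
$$\lambda^i\le V(t_i)<a\lambda^i,\qquad\ell_i:=t_{i+1}-t_i\ge1.$$
We claim that there are arbitrarily large $I$ such that
\begin{equation}\label{slow}
\ell_I\le2\ell_i\qquad\textrm{for all }I-J\le i\le I.
\end{equation}
If not, there is $I_0>J$ such that each $I>I_0$ has an $i\in[I-J,I)$ with $\ell_I>2\ell_i$. By induction, $t_{I+1}\ge\ell_I\ge2^{(I-I_0)/J}$ for all $I\ge1$. For $t_{I+1}\le n<t_{I+2}$, this gives
$$V(n)<\lambda^{I+2}\le\lambda^{I_0+2}\,n^{J\log_2\lambda}.$$
So $G$ would have polynomial growth, and the claim is proved.

Choose $I\ge J+2$ satisfying \eqref{slow} and $t_{I-J-1}\ge N$. Put $R:=t_I$ and $k:=\ell_I$. Then $V(R)<a\lambda^I\le\delta\lambda^{I+1}\le\delta V(R+k)$.

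Let $I-J\le i<I$. By \eqref{slow}, $k\le\ell_i+\ell_{i+1}$. Hence $V(n+k)\le V(t_{i+2})<a\lambda^{i+2}$ for $t_{i-1}<n\le t_i$. Also, $V(t_i)-V(t_{i-1})\ge\lambda^i-a\lambda^{i-1}\ge\lambda^i/2$. So each of these $J$ ranges of $n$ contributes at least $1/(2a\lambda^2)$ to the sum.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{propCounter}}

\begin{proof}
Let $R_0:=0$ and $k_0:=1$. For $\nu\ge1$, let $R_\nu$ and $k_\nu$ be given by Lemma~\ref{lemFast} with $N=R_{\nu-1}$ and $\delta=2^{-\nu}/V(k_{\nu-1})$. Since $V(k_\nu)\ge1/\delta$, the sequence $k_\nu$ increases. Put $p_\nu:=1/V(R_\nu+k_\nu)$. These numbers are less than $1$ and strictly decreasing, and $p_\nu V(R_\nu)\le2^{-\nu}$.

Give $M=[0,1]^G$ the product of Lebesgue measures, and let $(hx)_g:=x_{gh}$. This action is ergodic. Let $Q_\nu$ be the set of $x$ whose coordinate at the identity is at most $p_\nu$. Then
$$H_n(Q_\nu)=\{x\mid x_g\le p_\nu\textrm{ for some }g\in F_n\},\qquad\mu(H_n(Q_\nu))=1-(1-p_\nu)^{V(n)}.$$
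For $n\ge1$, let $\nu=\nu(n)$ be the index with $R_{\nu-1}<n\le R_\nu$, and define
$$Y_n:=H_{R_\nu-n}(Q_\nu),\qquad A_n:=\bigcup_{l\ge n}Y_l,\qquad\phi(A_n):=\frac1{V(n+k_\nu)}.$$
The sets $A_n$ are distinct. Indeed, $A_n\setminus A_{n+1}$ contains the point with coordinate $p_\nu$ at one element of length $R_\nu-n$ and coordinate $1$ elsewhere. So $\phi$ is well defined, and it is a gauge because $n+k_{\nu(n)}$ increases with $n$.

By Lemma~\ref{lemFast}, each range $R_{\nu-1}<n\le R_\nu$ contributes at least $1$ to \eqref{div}. Next, $\rho(A_n)=n+k_\nu$, and so
$$\mu(H(A_n))\ge\mu(H_{n+k_\nu}(Y_n))=\mu(H_{R_\nu+k_\nu}(Q_\nu))=1-(1-p_\nu)^{1/p_\nu}>\tfrac12.$$
By ergodicity, \eqref{H} holds. Finally,
$$H_n(A_n)\subset\bigcup_{l\ge n}H_l(Y_l)=\bigcup_{\nu\ge\nu(n)}H_{R_\nu}(Q_\nu).$$
Hence $W\subset\limsup_\nu H_{R_\nu}(Q_\nu)$. This set is null, since $\mu(H_{R_\nu}(Q_\nu))\le p_\nu V(R_\nu)\le2^{-\nu}$.
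\end{proof}

\begin{remark}\label{remFree}
Suppose that $V(n)\asymp\omega^n$ for some $\omega>1$, as for a non-abelian free group with its standard generators. Then the criterion fails even for the gauge $\mu$ of MSTP. In this case
$$\mu(Y_n)\asymp p_\nu V(R_\nu-n)\asymp\omega^{-n-k_\nu},$$
and summing over $l\ge n$ gives $\mu(A_n)\asymp\phi(A_n)$. Replacing $\phi$ by $\mu$ therefore preserves \eqref{div} and changes $\rho(A_n)$ by at most a constant $j$. It also preserves \eqref{H}, because $\mu(H_{\rho+j}(A))\le V(j)\,\mu(H_\rho(A))$.
\end{remark}

\section{Toral Translations and Return Times}

We use the following transference theorem; see \cite[Chapter~V, Theorem~XVII]{Ca} and \cite[Lemma~3]{BL}.

\begin{lemma}\label{lemTransfer}
There is $\kappa=\kappa(d,m)>0$ with the following property. Let $\alpha$ be a real $d\times m$ matrix and let $X,Y>0$. Suppose that $\|\alpha^tk\|\ge\kappa/X$ for all $k\in\ZZ^d$ with $0<|k|\le Y$. Then, for every $\theta\in\RR^d$, there is $q\in\ZZ^m$ with $|q|\le X$ and $\|\alpha q+\theta\|\le\kappa/Y$.
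\end{lemma}

\noindent{\bf Proof of Corollary~\ref{corTorus}}

\begin{proof}
We prove both statements at once, taking $m=1$ for $T_\alpha$. By Theorems~\ref{thmMain} and~\ref{thmGroup}, we must decide when \eqref{H} holds. Balls of radius at least $1/2$ have full measure and can be ignored.

Put $\beta:=ds/m$, and let $B=B(y,r)$ with $0<r<1/2$. Then $\phi(B)=(2r)^{ds}$. In both settings, $\rho:=\rho(B)$ is at most $(2r)^{-\beta}$, and $F_\rho$ is a cube in $\ZZ^m$ with at least $\frac13(2r)^{-\beta}$ points on a side.

Suppose first that $\inf_{k\ne0}|k|^\beta\|\alpha^tk\|=0$. If $x\in H(B)$ and $k\ne0$, then
$$\|k\cdot(x-y)\|\le d|k|r+m\rho\|\alpha^tk\|.$$
The map $x\mapsto k\cdot(x-y)$ sends Haar measure on $\TT^d$ to Haar measure on $\TT^1$. Taking $r=\eta/|k|$ with $0<\eta<1/2$, we get
$$\mu(H(B))\le2d\eta+2m(2\eta)^{-\beta}\,|k|^\beta\|\alpha^tk\|.$$
The right side can be made arbitrarily small by choosing first $\eta$ and then $k$. So \eqref{H} fails.

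Suppose now that $\|\alpha^tk\|\ge\gamma|k|^{-\beta}$ for all $k\ne0$, where $\gamma>0$. Apply Lemma~\ref{lemTransfer} with $Y=2\kappa/r$ and $X=\kappa Y^\beta/\gamma$. It shows that every $x\in\TT^d$ satisfies $x+\alpha q\in B$ for some $|q|\le X$. The set of such $q$ is covered by $L$ translates of $F_\rho$, where $L$ does not depend on $r$. Hence $\TT^d$ is covered by $L$ translates of $H(B)$ by elements of $\alpha\ZZ^m$. Therefore $\mu(E\cap H(B))\ge\mu(E)/L$ for every invariant $E$, and \eqref{H} holds.
\end{proof}

\noindent{\bf Proof of Corollary~\ref{corReturn}}

\begin{proof}
We recall the standard relation between hitting and return times (see~\cite{HLV}). For $n\ge1$, we have $\{\tau_B>n\}=T^{-1}(\{\tau_B\ge n\}\setminus B)$. Hence $\mu(\tau_B=n)=\mu(B\cap\{\tau_B\ge n\})$, and so
\begin{equation}\label{kac}
\mu(\tau_B\le N)=\int_B\min(\tau_B,N)\,d\mu.
\end{equation}
Take $N=\lfloor1/\mu(B)\rfloor$, so that $\frac12\le N\mu(B)\le1$. Then $\mu(\tau_B\le1/\mu(B))$ lies between $\frac12I(B)$ and $I(B)$, where
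$$I(B):=\int\min\big(\mu(B)\tau_B,1\big)\,d\mu_B.$$
By Theorem~\ref{thmMain}, the property fails exactly when $I(B_k)\to0$ for some $B_k\in\C$ of positive measure. This is the first assertion.

For the second, note that $I(B)\ge\mu(B)$. So if $I(B_k)\to0$ for balls $B_k$ centered at a point of the support, their radii tend to $0$. The limit law would then be the point mass at $0$, which is excluded.
\end{proof}

\noindent{\bf Proof of Corollary~\ref{corMedian}}

\begin{proof}
The numbers $m_n$ are finite by ergodicity, and they weakly increase. Apply Theorem~\ref{thmMain} to the chain $\{A_n\}$ and the gauge $\phi(A_n):=1/m_n$.
\end{proof}

\section{Individual Sequences of Targets}\label{secIndiv}

The $k$-th term of the series in~\cite{KN} is comparable to the probability that a single ball is hit within time $2^k$. No criterion of this kind exists for general systems.

\begin{prop}\label{propIndiv}
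Let $Tx=x+1$ on the $2$-adic integers $\ZZ_2$, with Haar measure. There are weakly decreasing sequences $\{A_n\}$ and $\{A_n'\}$ such that $\tau_{A_n}$ and $\tau_{A_n'}$ have the same law for every $n$, but $\mu(W)=1$ for the first sequence and $\mu(W)=0$ for the second.
\end{prop}

By \eqref{kac}, the targets $A_n$ and $A_n'$ also have the same measure and the same return time distribution.

\begin{proof}
For $i\ge1$, put $b_i:=i^2$ and $k(i):=\lfloor\log_2i\rfloor$. Let $U_i$ be any set of measure $2^{-k(i)}$ that depends only on the binary digits of index at least $b_{i+1}$. Define
$$C_i:=2^{b_{i+1}}\ZZ_2\cup\big(2^{b_i}\ZZ_2\cap U_i\big).$$
These sets decrease to $\{0\}$. Let $A_n:=C_i$, where $i$ is the least index with $n\le2^{b_i}$.

If $x\in U_i$, then $\tau_{C_i}(x)$ is the hitting time of $2^{b_i}\ZZ_2$. Otherwise it is the hitting time of $2^{b_{i+1}}\ZZ_2$. Both of these times are independent of $U_i$. So the law of $\tau_{C_i}$ does not depend on the choice of $U_i$.

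The set $\{\tau_{C_i}\le2^{b_i}\}$ is the union of $U_i$ and a set of measure at most $2^{b_i-b_{i+1}}$. Off the orbit of $0$, we have $\tau_{C_i}\to\infty$, and so $W$ agrees there with $\limsup\{\tau_{C_i}\le2^{b_i}\}$. Hence $W=\limsup U_i$ up to a null set.

For the first sequence, let $U_i$ be the set where the $k(i)$ digits starting at index $b_{i+1}$ vanish. These sets are independent and $\sum\mu(U_i)=\infty$, so $\mu(W)=1$. For the second, let $U_i$ be the set where the $k(i)$ digits starting at index $b_{2^{k(i)+1}}$ vanish. This set depends only on $k(i)$, and $\sum_k2^{-k}<\infty$, so $\mu(W)=0$.
\end{proof}

\section{Open Questions}

The gauge in Proposition~\ref{propCounter} is adapted to the group. Only under purely exponential growth have we shown that it can be taken to be $\mu$ (Remark~\ref{remFree}). Is there a group without polynomial growth for which \eqref{H} still characterizes MSTP for all actions?

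Theorem~\ref{thmMain} says nothing about the asymptotic number of hits. Is there a condition on one target at a time that is equivalent to the strong Borel-Cantelli property for all decreasing sequences in a chain whose measures have divergent sum?

Tseng~\cite{Ts} also asked how far the class of admissible radius sequences in Theorem~\ref{thmTseng} can be enlarged. We have not addressed this question. For $d\ge2$, which radius sequences are BC for every $\alpha$ satisfying the condition of Corollary~\ref{corTorus}?

\begin{thebibliography}{HNPV}

\bibitem[BP]{BP} D.~Bajovi\'c and B.~Petkovi\'c, \emph{An exponent-$s$ dynamical Borel-Cantelli lemma and the waiting time problem}, arXiv:2607.11180.

\bibitem[Ba]{Ba} H.~Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. \textbf{25} (1972), 603--614.

\bibitem[BDV]{BDV} V.~Beresnevich, D.~Dickinson and S.~Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~846.

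\bibitem[BC]{BC} M.~Boshernitzan and J.~Chaika, \emph{Borel-Cantelli sequences}, J. Anal. Math. \textbf{117} (2012), 321--345.

\bibitem[BT]{BT} H.~Bruin and M.~Todd, \emph{Return time statistics of invariant measures for interval maps with positive Lyapunov exponent}, Stoch. Dyn. \textbf{9} (2009), 81--100.

\bibitem[BL]{BL} Y.~Bugeaud and M.~Laurent, \emph{On exponents of homogeneous and inhomogeneous Diophantine approximation}, Mosc. Math. J. \textbf{5} (2005), 747--766.

\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem[Fa]{Fa} B.~Fayad, \emph{Mixing in the absence of the shrinking target property}, Bull. London Math. Soc. \textbf{38} (2006), 829--838.

\bibitem[FK]{FK} M.~Fuchs and D.~H.~Kim, \emph{On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation}, Acta Arith. \textbf{173} (2016), 41--57.

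\bibitem[GK]{GK} S.~Galatolo and D.~H.~Kim, \emph{The dynamical Borel-Cantelli lemma and the waiting time problems}, Indag. Math. \textbf{18} (2007), 421--434.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem[Gu]{Gu} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[HLV]{HLV} N.~Haydn, Y.~Lacroix and S.~Vaienti, \emph{Hitting and return times in ergodic dynamical systems}, Ann. Probab. \textbf{33} (2005), 2043--2050.

\bibitem[HNPV]{HNPV} N.~Haydn, M.~Nicol, T.~Persson and S.~Vaienti, \emph{A note on Borel-Cantelli lemmas for non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 475--498.

\bibitem[KN1]{KN} T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation I: asymptotic theory}, arXiv:2609.36411.

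\bibitem[KN2]{KN2} T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation: asymptotic and uniform results}, arXiv:2611.05824.

\bibitem[Ku]{Ku} J.~Kurzweil, \emph{On the metric theory of inhomogeneous diophantine approximations}, Studia Math. \textbf{15} (1955), 84--112.

\bibitem[MN]{MN} N.~Moshchevitin and V.~Neckrasov, \emph{Metric theory of inhomogeneous Diophantine approximations with a fixed matrix}, arXiv:2503.21180.

\bibitem[Ts]{Ts} J.~Tseng, \emph{On circle rotations and the shrinking target properties}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 1111--1122.

\end{thebibliography}

\end{document}
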